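\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{corollary}[Th]{Corollary}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title[Wong--Zakai approximations in Lipschitz domains]
{Rate of Convergence of Wong--Zakai Approximations\\
for stochastic parabolic equations in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet problem for quasilinear stochastic parabolic equations
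with gradient noise is studied in bounded Lipschitz domains. The noise
may be transversal to the boundary, and no regularity of the solution is
assumed. For non-negative initial data, and for data of any sign when
the equation is linear, the polygonal Wong--Zakai approximations are
shown to converge almost surely in $L^1$, uniformly in time, at the
exact rate $\sqrt{\ln n/n}$. The same upper bound is obtained for the
splitting-up method, and the solution is proved to be a locally
Lipschitz function of the driving rough path. The results are applied to
the $p$-Laplace equation with transport noise and to the Zakai equation
with absorbing boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\RR^d$ be a bounded Lipschitz domain, and let
$W=(W^1,\dots,W^{d_1})$ be a Wiener process. Consider the problem
\begin{equation}\label{eq}
\begin{split}
du&=\big(\dv a(t,x,\nabla u)+f(t,x,u,\nabla u)\big)\,dt
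+M_ku\circ dW^k\quad\text{in }(0,T]\times D,\\
u&=0\quad\text{on }(0,T]\times\partial D,\qquad u(0)=u_0,
\end{split}
\end{equation}
where $a$ is monotone and has growth of order $p-1\geq1$ in the
gradient,
$$
M_ku=b_k(x)\cdot\nabla u+c_k(x)u,\qquad k=1,\dots,d_1,
$$
and $\circ$ denotes the Stratonovich differential. Let $W_n$ be the
polygonal interpolation of $W$ with $n$ equal steps. Replacing $W$ by
$W_n$ in \eqref{eq} gives a partial differential equation with random
coefficients, whose solution $u_n$ is the {\it Wong--Zakai
approximation} of $u$ (see \cite{WZ}).

In the whole space the accuracy of $u_n$ is well understood for linear
equations. In \cite{GySh} and \cite{GySt} the error is shown to be
almost surely $O(n^{-\gamma})$ for every $\gamma<1/2$, and in
\cite{GyKr} the splitting-up method is shown to have order one at the
grid points. The continuous dependence of the solution on the driving
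rough path, and its consequences for splitting and for filtering, are
studied in \cite{CF}, \cite{FO}, \cite{CDFO} and \cite{DFS}. A rate for
semilinear equations without gradient noise is given in \cite{NT}. For
nonlinear equations with locally monotone coefficients, convergence
without a rate is proved in \cite{MZ} and \cite{KKM}.

The error estimates of \cite{GySh}, \cite{GySt} and \cite{GyKr} use
several additional derivatives of the solution. In a domain such
derivatives are available under compatibility conditions on the noise at
the boundary (see \cite{Fl} and \cite{Du}), and the Dirichlet problem
for rough equations is solved in \cite{HN} in smooth domains, for noise
coefficients which vanish at the boundary. If some $b_k$ is transversal
to $\partial D$, then the additional derivatives do not exist in
general. Indeed, it is shown in \cite{Kr} that already for constant
coefficients on a half-line the H\"older exponent of the solution at the
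boundary can be arbitrarily small. That it is positive in $C^1$ domains
is the main result of \cite{Ge}. The transversal case is the one which
occurs in the filtering of a killed diffusion whose noise is correlated
with the observation. To our knowledge, no rate of convergence of $u_n$
has been established for it, even for linear equations in smooth
domains.

In this paper we determine the rate. Our conditions, listed in
Assumption \ref{assA}, impose no relation between $b_k$ and $\partial D$.
They ask that $a$ and $f$ be Lipschitz continuous in $x$ and that
$0\leq u_0\in H^1_0(D)$. For $p>2$ they also ask that
$M_ku=\dv(b_ku)$ and that $f$ be independent of $\nabla u$. Then almost
surely
\begin{equation}\label{intro1}
0<\liminf_{n\to\infty}\frac{\sup_{t\leq T}|u(t)-u_n(t)|_{L^1}}
{\sqrt{\ln n/n}}
\leq\limsup_{n\to\infty}\frac{\sup_{t\leq T}|u(t)-u_n(t)|_{L^1}}
{\sqrt{\ln n/n}}<\infty,
\end{equation}
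where for the first inequality we assume that $M_ku_0\neq0$ for some
$k$. These are Theorems \ref{thWZ} and \ref{thlower}. Theorem
\ref{thsplit} gives the same upper bound for the splitting-up method.
Moreover, the solutions $u^{\bw}$ and $u^{\bw'}$ driven by two rough
paths from a bounded set satisfy
$$
\sup_{t\leq T}|u^{\bw}(t)-u^{\bw'}(t)|_{L^1}
\leq C\varrho_\alpha(\bw,\bw'),
$$
where $\varrho_\alpha$ is the $\alpha$-H\"older rough path distance.
This is Theorem \ref{through}. For linear equations all these statements
hold without the sign condition on $u_0$. Our method does not cover sign
changing solutions of nonlinear equations.

The upper bounds come from one deterministic estimate, Theorem
\ref{thstab}. As in \cite{Ku}, \cite{Kr} and \cite{Ge}, we remove the
noise by means of its flow. Two driving paths then give two parabolic
equations with close coefficients, but in different moving domains, so
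that the difference of the solutions is not an admissible test function.
We deform one of the solutions until its domain contains the other
domain. Deformations along directions transversal to a Lipschitz
boundary are used for elliptic problems in \cite{SaSc}. Since the
solutions are non-negative, the positive part of their difference is now
admissible in both equations, and monotonicity gives a one-sided
estimate. The deformation preserves mass, and this turns the one-sided
estimate into an estimate in $L^1$.

Section \ref{secCond} contains the conditions and the facts on flows
which we need. The stability estimate is proved in Section
\ref{secStab}, and it is applied to the two schemes in Sections
\ref{secSplit} and \ref{secWZ}. In Section \ref{secEx} we give examples.
The last one shows that the boundary alone produces an error of order
$n^{-1/2}$, even in the expected mass at the final time.

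We sum over the repeated index $k$. Functions given on a subset of
$\RR^d$ are extended by zero, $(\cdot,\cdot)$ is the inner product in
$L^2(\RR^d)$, and $|\cdot|_{C^j}$ is the supremum over $\RR^d$ of the
derivatives up to order $j$. The letters $c$ and $C$ stand for positive
constants whose values may differ between formulas.

\section{Conditions on equation \eqref{eq} and on the changes of
variables}\label{secCond}

\subsection{Conditions on equation \eqref{eq}}

Fix $p\geq2$, $\kappa\in[0,1]$ and positive constants $\lambda$, $K$. For
$\xi,\xi'\in\RR^d$ set $\nu(\xi,\xi')=(\kappa+|\xi|+|\xi'|)^{p-2}$, with
$\nu=1$ if $p=2$. Let $a=a(t,x,\xi)\in\RR^d$ and $f=f(t,x,r,\xi)\in\RR$
be Borel functions of $t\in[0,T]$, $x,\xi\in\RR^d$ and $r\in\RR$. The
following assumption is in force throughout the paper.

\begin{assumption}\label{assA}
For all values of the arguments the following conditions hold.

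{\bf (A1)} (Monotonicity and growth) We have $a(t,x,0)=0$ and
\begin{align*}
\big(a(t,x,\xi)-a(t,x,\xi')\big)\cdot(\xi-\xi')
&\geq\lambda\,\nu(\xi,\xi')|\xi-\xi'|^2,\\
|a(t,x,\xi)-a(t,x,\xi')|&\leq K\nu(\xi,\xi')|\xi-\xi'|.
\end{align*}

{\bf (A2)} (Lipschitz conditions)
\begin{align*}
|a(t,x,\xi)-a(t,x',\xi)|&\leq K|x-x'|(\kappa+|\xi|)^{p-1},\\
|f(t,x,r,\xi)-f(t,x',r',\xi')|
&\leq K\big(|r-r'|+|\xi-\xi'|+|x-x'|(1+|r|+|\xi|)\big).
\end{align*}

{\bf (A3)} (Data) $u_0\in H^1_0(D)$, $u_0\geq0$ and
$0\leq f(t,x,0,0)\leq K$.

{\bf (A4)} (Noise) The coefficients $b_k$ and $c_k$ are smooth and have
compact support in $\RR^d$. If $p>2$, then $c_k=\dv b_k$ for all $k$,
and $f$ does not depend on $\xi$.
\end{assumption}

Only the values of $b_k$ and $c_k$ in $D$ enter \eqref{eq}, so the
condition on their supports is a normalization. Set $V=W^{1,p}_0(D)$,
$H=L^2(D)$, $M_k^*\zeta=c_k\zeta-\dv(b_k\zeta)$ and
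$$
\langle A(t,v),\zeta\rangle=\int_D\big(-a(t,x,\nabla v)\cdot\nabla\zeta
+f(t,x,v,\nabla v)\zeta\big)\,dx,\qquad v,\zeta\in V.
$$
Let $(\mathcal F_t)$ be the completed filtration of $W$.

\begin{Def}\label{defsol}
A solution of \eqref{eq} is an adapted process $u$ with trajectories in
$C([0,T];H)\cap L^p(0,T;V)$ such that for every
$\zeta\in C^\infty_0(D)$, almost surely for all $t$,
\begin{equation}\label{weak}
\begin{split}
(u(t),\zeta)=(u_0,\zeta)&+\int_0^t\langle A(s,u(s)),\zeta\rangle\,ds
+\int_0^t(u(s),M_k^*\zeta)\,dW^k(s)\\
&+\frac12\int_0^t(u(s),M_k^*M_k^*\zeta)\,ds.
\end{split}
\end{equation}
If $w$ is a Lipschitz path in $\RR^{d_1}$, then the solution driven by
$w$ is defined in the same way, with $w$ in place of $W$ and without the
last integral.
\end{Def}

For $v\in H^1_0(D)$ an integration by parts gives
$$
|(M_kv,v)|\leq C|v|_H^2,\qquad
\big|(M_kv,M_k^*v)+(M_kv,M_kv)\big|\leq C|v|_H^2.
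$$
Hence the It\^o form of \eqref{eq} is hemicontinuous, monotone and
coercive in the triple $V\hookrightarrow H\hookrightarrow V^*$, with
drift of growth $p-1$. The existence and uniqueness theorem and the
theorem on It\^o's formula from \cite{KR} therefore give the following
result.

\begin{Th}\label{thKR}
Problem \eqref{eq} has a unique solution. An adapted, weakly continuous
$H$-valued process with trajectories in $L^p(0,T;V)$ which satisfies
\eqref{weak} is strongly continuous, and hence it is the solution. The
same statements hold for the problem driven by a Lipschitz path.
\end{Th}

The regularity of $\partial D$ is used only through the next lemma. Fix
an open ball $\cO$ containing $\bar D$ and the supports of all $b_k$ and
$c_k$.

\begin{lemma}\label{lemgeo}
There are $e\in C_0^\infty(\cO;\RR^d)$ and $\gamma,\varepsilon_0>0$ such
that for all $x\in\bar D$ and $\varepsilon\in(0,\varepsilon_0]$ the open
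ball with center $x+\varepsilon e(x)$ and radius $\gamma\varepsilon$
lies in $D$.
\end{lemma}

\begin{proof}
Near each boundary point $D$ is the region above a Lipschitz graph.
Hence there are open sets $U_1,\dots,U_l\subset\cO$ covering $\bar D$,
vectors $e_j$ and $\gamma_0>0$ such that the ball with center $x+se_j$
and radius $\gamma_0s$ lies in $D$ for all $x\in\bar D\cap U_j$ and all
small $s>0$. (For a set $U_j$ with closure in $D$ we take $e_j=0$.) Let
$\chi_j\in C_0^\infty(U_j)$ be non-negative, with sum one on $\bar D$,
and set $e=\sum_j\chi_je_j$. Starting from $x\in\bar D$, make the
displacements $\varepsilon\chi_j(x)e_j$ one after another, and end with
an index for which $\chi_j(x)\geq1/l$. If $\varepsilon$ is small,
independently of $x$, then all intermediate points belong to each $U_j$
with $\chi_j(x)>0$. Thus they stay in $\bar D$, and the last
displacement gives the statement with $\gamma=\gamma_0/l$.
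\end{proof}

\subsection{Changes of variables}

We consider operators of the form
$$
Rv=\rho\cdot(v\circ X),
$$
where $X$ is a $C^3$ diffeomorphism of $\RR^d$, $\rho$ is a positive
$C^2$ function, and $X=\id$, $\rho=1$ outside $\cO$. They form a group,
and the diffeomorphism of a product $R_1R_2$ is $X_2\circ X_1$. We call
$R$ {\it conservative} if $\rho=\det DX$, that is, if $R$ preserves
integrals. Let $\cG$ be the whole group if $p=2$, and the subgroup of
conservative operators if $p>2$. Set
\begin{align*}
|R|&=|X-\id|_{C^3}+|X^{-1}-\id|_{C^3}+|\ln\rho|_{C^2},\\
\dd(R,R')&=|X-X'|_{C^2}+|\rho-\rho'|_{C^1}.
\end{align*}
Notice that $|R|$ controls one more derivative than $\dd$. Therefore, by
the chain rule, multiplication and inversion are bounded and Lipschitz
continuous with respect to $\dd$ on each set $\{|R|\leq N\}$. Operators
from such a set and their inverses are uniformly bounded in $L^q$ and in
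$W^{1,q}=W^{1,q}(\RR^d)$ for $1\leq q<\infty$, and
\begin{equation}\label{shift}
|Rv-v|_{L^q}\leq C\,\dd(R,I)\,|v|_{W^{1,q}}.
\end{equation}
Indeed, it suffices to check \eqref{shift} for small $\dd(R,I)$, and
then it follows by integrating $\nabla v$ along the diffeomorphisms
$\id+s(X-\id)$, $s\in[0,1]$.

With the field $e$ from Lemma \ref{lemgeo} we set
\begin{equation}\label{Seps}
\Phi_\varepsilon=\id+\varepsilon e,\qquad
S_\varepsilon v=\det D\Phi_\varepsilon\cdot(v\circ\Phi_\varepsilon).
\end{equation}
After decreasing $\varepsilon_0$, for $\varepsilon\leq\varepsilon_0$ the
operator $S_\varepsilon$ is conservative, $|S_\varepsilon|\leq C$ and
$\dd(S_\varepsilon,I)\leq C\varepsilon$.

\begin{Def}
A frame is a function $t\mapsto R_t\in\cG$ on $[0,T]$ such that
$\sup_t|R_t|$ is finite. It is a step frame if it is right-continuous
and piecewise constant with finitely many jumps, a jump at $T$ being
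allowed. It is a continuous frame if it is continuous with respect to
$\dd$.
\end{Def}

For an integer $n\geq2$ we write $\tau=T/n$, $t_i=i\tau$ and
$$
\varepsilon_n=\sqrt{\tau\ln n},\qquad
\lfloor t\rfloor_n=\max\{t_i:t_i\leq t\},\qquad
R^{(n)}_t=R_{\lfloor t\rfloor_n}.
$$

\subsection{The flow of the noise}

Let $\alpha\in(1/3,1/2)$. By a rough path we mean a geometric
$\alpha$-H\"older rough path on $[0,T]$ over $\RR^{d_1}$, and
$\varrho_\alpha$ denotes the inhomogeneous distance between such paths.
Lipschitz paths are identified with their canonical lifts. Let
$U_1,\dots,U_{d_1}$ be vector fields on $\RR^m$ which are bounded
together with all their derivatives. We use the following results on the
equation $dY=U_k(Y)\,d\bw^k$ (see \cite[Chapters 8 and 9]{FH} and
\cite[Sections 10.3, 11.2 and 13.3]{FV}). The constants in {\bf (F1)}
and {\bf (F2)} are uniform on bounded sets of rough paths.

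{\bf (F1)} The equation generates a flow of smooth diffeomorphisms $Y_t$,
whose derivatives solve the formally differentiated equations. For each
$j$,
\begin{gather*}
|Y_t-\id|_{C^j}+|Y_t^{-1}-\id|_{C^j}\leq C,\qquad
|Y_t-Y_s|_{C^j}\leq C|t-s|^\alpha,\\
|Y_t-Y'_t|_{C^j}\leq C\varrho_\alpha(\bw,\bw'),
\end{gather*}
where $Y'$ is the flow driven by $\bw'$.

{\bf (F2)} For a word $\mathsf k=(k_1,\dots,k_j)$ let
$\bw^{\mathsf k}_{s,t}$ be the corresponding iterated integral, and set
$U_{\mathsf k}=U_{k_1}\cdots U_{k_j}\id$. Then
$Y_{s,t}=Y_t\circ Y_s^{-1}$ satisfies, for each $l\geq1$,
$$
\Big|Y_{s,t}(y)-y-\sum_{1\leq|\mathsf k|\leq l}
U_{\mathsf k}(y)\bw^{\mathsf k}_{s,t}\Big|\leq C|t-s|^{(l+1)\alpha}.
$$

{\bf (F3)} The Stratonovich lift $\bW$ of $W$ is almost surely a rough
path, and its flow is the flow of the Stratonovich equation. For some
$\vartheta>0$ and every $q<\infty$ the norm of $\varrho_\alpha(W_n,\bW)$
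in $L^q(\Omega)$ is $O(n^{-\vartheta})$. In particular,
$\varrho_\alpha(W_n,\bW)\to0$ almost surely.

With a rough path $\bw$ we associate the operators
$R_t(\bw)v=\exp(\theta_t)\,v\circ X_t$, where
\begin{equation}\label{flow}
dX_t=-b_k(X_t)\,d\bw^k,\quad d\theta_t=-c_k(X_t)\,d\bw^k,\qquad
X_0=\id,\quad\theta_0=0.
\end{equation}
If $c_k=\dv b_k$, then they are conservative by Liouville's formula.
Hence by {\bf (F1)} they form a continuous frame, and on every bounded
set of rough paths there is a constant $N$ such that
\begin{equation}\label{frameest}
\begin{gathered}
|R_t(\bw)|\leq N,\qquad \dd(R_t(\bw),R_s(\bw))\leq N|t-s|^\alpha,\\
\dd(R_t(\bw),R_t(\bw'))\leq N\varrho_\alpha(\bw,\bw').
\end{gathered}
\end{equation}
The distance $\varrho_\alpha(W_n,\bW)$ is much larger than
$\varepsilon_n$, so for the exact rate we need a separate estimate.

\begin{lemma}\label{lemflow}
Almost surely
$$
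\sup_{t\leq T}\Big(\dd\big(R_t(\bW),R_t(W_n)\big)
+\dd\big(R_t(\bW),R^{(n)}_t(\bW)\big)\Big)=O(\varepsilon_n).
$$
\end{lemma}

\begin{proof}
Take $\alpha\in(3/8,1/2)$. Let $Y$ and $Y^n$ be the flows of fields
$U_k$ as above, driven by $\bW$ and $W_n$. First we show that almost
surely
\begin{equation}\label{flow1}
|Y_t(y)-Y^n_t(y)|+|Y_t(y)-Y_{\lfloor t\rfloor_n}(y)|=O(\varepsilon_n),
\end{equation}
uniformly in $t$ and in $y$ from a given ball. By {\bf (F3)}, the
estimates in {\bf (F1)} and {\bf (F2)} hold for these flows with finite
random constants independent of $n$. By {\bf (F2)} with $l=1$ and by
L\'evy's modulus of continuity, both flows oscillate by
$O(\varepsilon_n)$ on each $[t_i,t_{i+1}]$. Both are uniformly Lipschitz
continuous in $y$. Therefore it is enough to prove that
$$
\eta_i:=Y_{t_i}^{-1}(z_i),\qquad z_i:=Y^n_{t_i}(y),
$$
satisfies $\eta_i-y=O(\varepsilon_n)$, uniformly in $i$ and in $y$ from
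a net of mesh $1/n$ with $O(n^m)$ points.

We have $\eta_{i+1}=Y_{t_i}^{-1}(E_i(z_i))$, where
$E_i=Y_{t_i,t_{i+1}}^{-1}\circ Y^n_{t_i,t_{i+1}}$. The map $E_i$ is
generated by the loop $\Gamma_i$ which runs along the chord from
$W(t_i)$ to $W(t_{i+1})$ and returns along the Brownian arc. Its
iterated integrals $\Gamma_i^{\mathsf k}$ of order one vanish. Hence
{\bf (F2)} with $l=3$ and Taylor's formula give
$$
\eta_{i+1}-\eta_i=\sum_{|\mathsf k|=2,3}g_{i,\mathsf k}\Gamma_i^{\mathsf k}
+O(\tau^{4\alpha}),\qquad
g_{i,\mathsf k}=D(Y_{t_i}^{-1})(z_i)\,U_{\mathsf k}(z_i).
$$
The remainders add up to $O(\tau^{4\alpha-1})=o(\sqrt\tau)$. The
coefficients $g_{i,\mathsf k}$ are $\mathcal F_{t_i}$-measurable, and they
are bounded by a finite random constant. Thus we may replace them by
$g_{i,\mathsf k}{\bf 1}_{\{|g_{i,\mathsf k}|\leq\Lambda\}}$, where
$\Lambda$ is an arbitrary fixed integer.

The variable $\Gamma_i^{\mathsf k}$ is independent of $\mathcal F_{t_i}$,
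and the law of $\tau^{-|\mathsf k|/2}\Gamma_i^{\mathsf k}$ does not depend
on $i$ or $n$. For $|\mathsf k|=2$ it is zero or a L\'evy area, so it is
centered and has an exponential moment. For $|\mathsf k|=3$ it has all
moments, and it is centered because it is odd in $W$. Consequently each
component $\mathcal M_l$ of
$\sum_{i<l}g_{i,\mathsf k}\Gamma_i^{\mathsf k}$ is a martingale. If
$|\mathsf k|=2$ and $|\sigma|\Lambda\tau$ is small, then
$$
E\big(\exp(\sigma(\mathcal M_{i+1}-\mathcal M_i))\,\big|\,
\mathcal F_{t_i}\big)\leq\exp(C\sigma^2\Lambda^2\tau^2).
$$
The maximal inequality with $\sigma=\pm\sqrt{\ln n/\tau}$ gives, for
every $L>0$ and large $n$,
$$
P\big(\max_l|\mathcal M_l|\geq L\varepsilon_n\big)
\leq2n^{C\Lambda^2T-L}.
$$
If $|\mathsf k|=3$, then by Burkholder's inequality the norm of
$\max_l|\mathcal M_l|$ in every $L^q(\Omega)$ is $O(\tau)$. Taking $L$
and $q$ large, summing over the net and using the Borel--Cantelli lemma,
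we get \eqref{flow1}.

By {\bf (F1)}, the vector $(X,\theta,DX,D\theta,D^2X)(x)$ solves an
equation with smooth vector fields. For each integer $\Lambda$ cut these
fields off outside the ball of radius $\Lambda$, and apply
\eqref{flow1}. By {\bf (F1)} and {\bf (F3)}, for almost every $\omega$
there is a $\Lambda$ for which the cut-off has no effect, for all
$x\in\cO$ and all $n$. This proves the lemma.
\end{proof}

\section{Stability with respect to the frame}\label{secStab}

This section is deterministic.

\subsection{Description of the scheme}

Let $R$ be a step frame. We define a right-continuous $H$-valued
function $u=u^R$ as follows. We set $u(0)=u_0$. Between the jumps of $R$
we let $u$ be the variational solution of $\partial_tu=A(t,u)$, and at a
jump time $t$ we set
\begin{equation}\label{jump}
u(t)={\bf 1}_D\,R_t^{-1}R_{t-}\,u(t-).
\end{equation}
Clearly
\begin{equation}\label{invar}
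u^{SR}=u^R\quad\text{for every fixed }S\in\cG.
\end{equation}
Moreover $u\geq0$. Indeed, \eqref{jump} preserves the sign, and between
the jumps we can test the equation with the negative part of $u$ and use
{\bf (A1)}--{\bf (A3)}.

Set $v(t)=R_tu(t)$ and $G_t=X_t^{-1}(D)$, where $X_t$ is the
diffeomorphism of $R_t$. Then \eqref{jump} reads
\begin{equation}\label{jumpv}
v(t)={\bf 1}_{G_t}v(t-).
\end{equation}
To write the equation for $v$, for $R\in\cG$ we use the notation
$J=\det DX$, $Q=(DX)^{-\top}$ and
$$
L\bv=Q\big(\rho^{-1}\xi+r\nabla(\rho^{-1})\big),\qquad
\bv=(r,\xi)\in\RR\times\RR^d.
$$
If $v=Ru$, then $u\circ X=v/\rho$ and $(\nabla u)\circ X=L(v,\nabla v)$.
The adjoint of $R$ in $L^2$ is $R^*\zeta=(\rho\zeta/J)\circ X^{-1}$.
Testing the equation for $u$ with $R_t^*\zeta$ and changing variables,
we see that on each interval where $R$ is constant $v$ is an $L^p$
function of time with values in $W^{1,p}_0(G_t)$, and
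\begin{equation}\label{eqv}
\partial_tv=\dv F(v,\nabla v)+g(v,\nabla v)\quad\text{in }G_t.
\end{equation}
Here, with the dependence on the time and space variables suppressed,
\begin{align*}
F(\bv)&=\rho\,Q^\top a(t,X,L\bv),\\
g(\bv)&=\rho f(t,X,r/\rho,L\bv)-J\,a(t,X,L\bv)\cdot Q\nabla(\rho/J).
\end{align*}
The last term vanishes if $R$ is conservative. In what follows, primed
objects belong to a second operator or frame $R'$. Constants may depend
on $N$, $T$, $D$, $\cO$, $p$, $\lambda$, $K$ and $|u_0|_{H^1}$. They do
not depend on the number of jumps.

\begin{lemma}\label{lempoint}
Let $R,R'\in\cG$ satisfy $|R|,|R'|\leq N$ and $\dd(R,R')\leq N\delta$
with $\delta\in[0,1]$. Let $\bv=(r,\xi)$, $\bv'=(r',\xi')$ and
$m=1+|\bv|+|\bv'|$. Then
\begin{align}
|F(\bv)|+|g(\bv)|&\leq C(1+|\bv|)^{p-1},\label{p1}\\
\big(F(\bv)-F'(\bv')\big)\cdot(\xi-\xi')
&\geq c|\xi-\xi'|^p-Cm^{p-2}|r-r'|^2-C\delta^2m^p,\label{p2}\\
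|g(\bv)-g'(\bv')|
&\leq C\big(|r-r'|+\delta m+{\bf 1}_{\{p=2\}}|\xi-\xi'|\big).\label{p3}
\end{align}
\end{lemma}

\begin{proof}
The functions $X$, $Q$, $J$, $\rho^{\pm1}$, $\nabla(\rho^{-1})$ and
$\nabla(\rho/J)$ differ from their primed versions by at most $C\delta$.
Thus \eqref{p1} and \eqref{p3} follow from {\bf (A1)}--{\bf (A4)}, since
$a$ is Lipschitz continuous in $\xi$ if $p=2$, and
$g=\rho f(t,X,r/\rho)$ if $p>2$.

To prove \eqref{p2}, set $\pi=L\bv$, $\pi'=L\bv'$, $\pi''=L'\bv'$ and
$\nu=\nu(\pi,\pi')$. Then $\nu\leq Cm^{p-2}$ and
\begin{equation}\label{p4}
|Q(\xi-\xi')-\rho(\pi-\pi')|\leq C|r-r'|.
\end{equation}
By {\bf (A1)}, \eqref{p4} and Young's inequality,
$$
\big(F(\bv)-F(\bv')\big)\cdot(\xi-\xi')
\geq c_1\nu|\pi-\pi'|^2-C\nu|r-r'|^2
$$
with a constant $c_1>0$. Since $|\pi'-\pi''|\leq C\delta m$, conditions
{\bf (A1)} and {\bf (A2)} give
\begin{align*}
|F(\bv')-F'(\bv')|
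&\leq C\delta(\kappa+|\pi'|)^{p-1}+C\nu(\pi',\pi'')\,\delta m\\
&\leq C\delta m\nu+C(\delta m)^{p-1}.
\end{align*}
We multiply this by $|\xi-\xi'|$. By \eqref{p4} and Young's inequality,
for every $\epsilon>0$,
\begin{align*}
C\delta m\nu|\xi-\xi'|
&\leq\tfrac{c_1}{2}\nu|\pi-\pi'|^2+C\nu|r-r'|^2+C\delta^2m^p,\\
C(\delta m)^{p-1}|\xi-\xi'|
&\leq\epsilon|\xi-\xi'|^p+C(\epsilon)\delta^2m^p,
\end{align*}
where we used $\delta^p\leq\delta^2$. Finally, again by \eqref{p4},
$$
\nu|\pi-\pi'|^2\geq|\pi-\pi'|^p\geq c|\xi-\xi'|^p-Cm^{p-2}|r-r'|^2.
$$
Taking $\epsilon$ small we obtain \eqref{p2}.
\end{proof}

\begin{lemma}\label{lemenergy}
If $R$ is a step frame with $\sup_t|R_t|\leq N$, then $u=u^R$ satisfies
\begin{equation}\label{energy}
\sup_{t\leq T}|u(t)|_H^2+\int_0^T|u(t)|_V^p\,dt\leq C.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to estimate $v=Ru$. We test \eqref{eqv} with $v$, and use
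Lemma \ref{lempoint} with $R'=R$, $\bv'=0$ and $\delta=0$. Together with
Young's inequality this gives, between the jumps,
$$
\frac{d}{dt}|v|^2_{L^2}+c|\nabla v|^p_{L^p}\leq C\big(1+|v|^p_{L^p}\big).
$$
By \eqref{jumpv} the jumps do not increase $|v|_{L^2}$. For $p=2$ we
conclude by Gronwall's lemma.

Let $p>2$. Testing the equation for $u$ with $\min(u/\epsilon,1)$ and
letting $\epsilon\to0$, we see that between the jumps $\int u\,dx$ grows
at a rate of at most $K\int_D(1+u)\,dx$. The jumps do not increase it,
because the frame is conservative. Hence $|v|_{L^1}=|u|_{L^1}\leq C$. We
finish by Ehrling's inequality
\begin{equation}\label{ehrling}
|z|_{L^p}^p\leq\epsilon|\nabla z|^p_{L^p}+C(\epsilon)|z|^p_{L^1},
\qquad z\in W^{1,p}_0(\cO),\quad\epsilon>0,
\end{equation}
applied to $z=v(t)$.
\end{proof}

\subsection{A one-sided estimate}

Fix $\delta\in(0,1]$. Set $\ell=\infty$ if $p=2$ and $\ell=\delta$ if
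$p>2$, and define
$$
\beta(r)=\int_0^r\min(s^+,\ell)\,ds,\qquad
\Psi(z)=\int_{\cO}\beta(z(x))\,dx.
$$
The function $\beta$ is convex, it vanishes for $r\leq0$, and
\begin{equation}\label{b1}
\begin{gathered}
\beta'(r)^2\leq r\beta'(r)\leq2\beta(r)\leq r^2,\qquad
r^+\leq\delta+2\beta(r)/\delta,\\
\beta(\sigma r)\leq\sigma^2\beta(r)\quad\text{for }\sigma\geq1.
\end{gathered}
\end{equation}
Consequently, for $z,z_1\in L^2(\cO)$ and $|R|\leq N$,
\begin{equation}\label{b2}
\begin{gathered}
\Psi(z+z_1)\leq2\Psi(z)+|z_1|^2_{L^2},\qquad
\Psi(R^{\pm1}z)\leq C\Psi(z),\\
|z^+|_{L^1}\leq C\delta+2\Psi(z)/\delta.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemone}
Let $R$ and $R'$ be step frames such that $|R_r|,|R'_r|\leq N$ and
$\dd(R_r,R'_r)\leq N\delta$ for all $r$. Assume that $G'_r\subset G_r$
for all $r\in[s,t]$. Then $v=Ru^R$ and $v'=R'u^{R'}$ satisfy
$$
\Psi(v'(t)-v(t))\leq C\Psi(v'(s)-v(s))+C\delta^2.
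$$
\end{lemma}

\begin{proof}
Set $z=v'-v$. Since $v\geq0$ and $G'_r\subset G_r$, by \eqref{jumpv} we
have $z(r)^+={\bf 1}_{G'_r}z(r-)^+$ at every jump time $r\in(s,t]$ of
either frame. Thus the jumps do not increase $\Psi(z)$.

Consider an interval on which both frames are constant, with domains
$G'\subset G$. For almost every time we have $\beta'(z)\in W^{1,p}$ and
$0\leq\beta'(z)\leq v'$, and therefore
$$
\beta'(z)\in W^{1,p}_0(G')\subset W^{1,p}_0(G).
$$
So $\beta'(z)$ is a test function in both equations \eqref{eqv}, and
with $\bv=(v,\nabla v)$ and $\bv'=(v',\nabla v')$ we get
\begin{equation}\label{chain}
\frac{d}{dr}\Psi(z)=-\int_{\{0<z<\ell\}}
\big(F'(\bv')-F(\bv)\big)\cdot\nabla z\,dx
+\int\big(g'(\bv')-g(\bv)\big)\beta'(z)\,dx.
\end{equation}
To justify \eqref{chain}, mollify $v$ and $v'$ in time with a
non-negative kernel. The mollified functions are non-negative and smooth
in time, with values in $W_0^{1,p}(G)$ and $W_0^{1,p}(G')$, so the chain
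rule holds for them. Their time derivatives converge strongly in
$L^{p/(p-1)}$ with values in the respective dual spaces, and the
corresponding functions $\beta'(z)$ converge weakly in $L^p$ with values
in $W_0^{1,p}(G')$. Hence we can pass to the limit.

Now we use Lemma \ref{lempoint}. On the set $\{0<z<\ell\}$ the term
$m^{p-2}z^2$ in \eqref{p2} equals $2\beta(z)$ if $p=2$, and it is at
most $\delta^2m^p$ if $p>2$. By \eqref{p3} and \eqref{b1}, the last
integrand in \eqref{chain} is at most
$$
\epsilon{\bf 1}_{\{p=2\}}{\bf 1}_{\{z>0\}}|\nabla z|^2
+C(\epsilon)\beta(z)+C\delta^2m^2.
$$
For small $\epsilon$ the first term is absorbed by the first term on the
right-hand side of \eqref{p2}. Consequently
$$
\frac{d}{dr}\Psi(z)\leq C\Psi(z)+C\delta^2\int_{\cO}m^p\,dx,
$$
and the lemma follows from \eqref{energy} and Gronwall's lemma.
\end{proof}

\subsection{The stability estimate}

\begin{Th}\label{thstab}
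For every $N$ there is $\eta=\eta(N,D,\cO)>0$ with the following
property. Let $R$ and $R'$ be step frames with $|R_t|,|R'_t|\leq N$ for
all $t$, and assume that for some $h\in(0,T]$
\begin{equation}\label{modulus}
\dd(R_t,R_s)\leq\eta\quad\text{whenever }|t-s|\leq h.
\end{equation}
Then $u=u^R$ and $u'=u^{R'}$ satisfy
\begin{equation}\label{stab}
\sup_{t\leq T}|u(t)-u'(t)|_{L^1}
+{\bf 1}_{\{p=2\}}|u-u'|_{L^2((0,T)\times D)}
\leq C\sup_{t\leq T}\dd(R_t,R'_t),
\end{equation}
where $C=C(N,h,T,D,\cO,p,\lambda,K,|u_0|_{H^1})$.
\end{Th}

\begin{proof}
Let $\delta$ be the supremum on the right-hand side of \eqref{stab}. By
\eqref{energy} we may assume that $\delta$ is positive and as small as
we need. In particular we assume $2\delta\leq\eta$. Then both frames
satisfy \eqref{modulus} with $2\eta$ in place of $\eta$. We use only
this and the bound $\dd(R_t,R_t')\leq\delta$, so each estimate below
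holds also for the pairs $(R',R)$, $(R,R)$ and $(R',R')$.

{\it Step 1: the deformation.} Fix $s\leq t\leq s+h$ in $[0,T]$, and with
$S_\varepsilon$ from \eqref{Seps} define the step frame
$$
\tilde R_r=R'_tS_\varepsilon R_t^{-1}R_r,\qquad r\in[0,T].
$$
By \eqref{invar} we have $u^{\tilde R}=u$. The diffeomorphism of
$\tilde R_r$ is
$$
\tilde X_r=Z\circ\Phi_\varepsilon\circ X'_t,\qquad
\text{where }Z=X_r\circ X_t^{-1}.
$$
Let $r\in[s,t]$ and $y\in G'_r$, and set $x=X'_r(y)\in D$ and
$x_1=X'_t(y)$. Since $Z(X_t(y))=X_r(y)$, we have
$$
|Z(x_1)-x|\leq C\delta,\qquad|x_1-x|\leq2\eta,\qquad
|Z-\id|_{C^1}\leq C\eta.
$$
Hence $\tilde X_r(y)=Z(x_1+\varepsilon e(x_1))$ satisfies
$$
|\tilde X_r(y)-x-\varepsilon e(x)|\leq C_0(\delta+\varepsilon\eta),
\qquad C_0=C_0(N,D,\cO).
$$
We take $\eta=\gamma/(3C_0)$ and $\varepsilon=3C_0\delta/\gamma$, which
is at most $\varepsilon_0$ for small $\delta$. Then $\tilde X_r(y)\in D$
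by Lemma \ref{lemgeo}. This means that
\begin{equation}\label{incl}
G'_r\subset\tilde G_r\quad\text{for all }r\in[s,t].
\end{equation}
Notice that $\varepsilon$ does not depend on $s$ and $t$. Moreover
$|\tilde R_r|\leq C$ and $\dd(\tilde R_r,R'_r)\leq C\delta$ for all $r$.

{\it Step 2: the estimate on short intervals.} Set
\begin{align*}
\mathcal E(r)&=\Psi(u'(r)-u(r))+\Psi(u(r)-u'(r)),\\
\mu(r)&=1+|u(r)|^2_{W^{1,2}}+|u'(r)|^2_{W^{1,2}},
\end{align*}
where $\mu(r)$ may be infinite. By \eqref{incl} we can apply Lemma
\ref{lemone} to $\tilde R$ and $R'$. At the end points we have
\begin{align*}
R'_tu'(t)-\tilde R_tu(t)&=R'_t\big(u'(t)-S_\varepsilon u(t)\big),\\
R'_su'(s)-\tilde R_su(s)&=R'_s\big(u'(s)-Pu(s)\big),
\end{align*}
where $P=(R'_s)^{-1}\tilde R_s$ satisfies $\dd(P,I)\leq C\delta$.
Therefore \eqref{b2} and \eqref{shift} give
\begin{equation}\label{s1}
\Psi\big(u'(t)-S_\varepsilon u(t)\big)
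\leq C\big(\mathcal E(s)+\delta^2\mu(s)\big).
\end{equation}
Using \eqref{b2} and \eqref{shift} once more, and adding the estimate in
which the frames are interchanged, we obtain
\begin{equation}\label{s2}
\mathcal E(t)\leq C\big(\mathcal E(s)+\delta^2\mu(s)+\delta^2\mu(t)\big).
\end{equation}

{\it Step 3: iteration.} We have $\mu(0)\leq C$ by {\bf (A3)}, and
$\int_0^T\mu\,dr\leq C$ by \eqref{energy}. Set $s_0=0$, and for integers
$1\leq j\leq2T/h$ choose $s_j\in[(j-1)h/2,jh/2]$ with $\mu(s_j)\leq C$.
Since $\mathcal E(0)=0$, induction in \eqref{s2} gives
$\mathcal E(s_j)\leq C\delta^2$ for all $j$. Each $t\in[0,T]$ belongs to
some interval $[s_j,s_j+h]$. Hence for all $t$
\begin{equation}\label{s3}
\Psi\big(u'(t)-S_\varepsilon u(t)\big)\leq C\delta^2,\qquad
\mathcal E(t)\leq C\delta^2\mu(t).
\end{equation}
If $p=2$, then $2\mathcal E(t)=|u(t)-u'(t)|_H^2$, and integrating the
second inequality we get the $L^2$ estimate in \eqref{stab}.

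{\it Step 4: the estimate in $L^1$.} We apply the first inequality in
\eqref{s3} to the pairs $(R,R')$ and $(R,R)$, with the same $\delta$ and
$\varepsilon$. By \eqref{b2},
$$
\big|(u'(t)-S_\varepsilon u(t))^+\big|_{L^1}
+\big|(u(t)-S_\varepsilon u(t))^+\big|_{L^1}\leq C\delta.
$$
The operator $S_\varepsilon$ preserves integrals. Hence the positive and
the negative parts of $u(t)-S_\varepsilon u(t)$ have the same integral,
and $|u(t)-S_\varepsilon u(t)|_{L^1}\leq C\delta$. Consequently
$|(u'(t)-u(t))^+|_{L^1}\leq C\delta$. Interchanging $R$ and $R'$
completes the proof.
\end{proof}

\begin{corollary}\label{corstab}
If $R$ is a continuous frame, then $u^{R^{(n)}}(t)$ converges in $L^1$,
uniformly in $t$. Denote the limit by $u^R(t)$. Then Lemma
\ref{lemenergy} and Theorem \ref{thstab} remain true when each of the
frames is either a step frame or a continuous frame.
\end{corollary}

\begin{proof}
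A continuous frame is uniformly continuous. Thus it satisfies
\eqref{modulus} for some $h$, and $\sup_t\dd(R^{(n)}_t,R_t)\to0$. For
$T/n\leq h/2$ the frames $R^{(n)}$ satisfy \eqref{modulus} with $h/2$ in
place of $h$. So $u^{R^{(n)}}$ is a Cauchy sequence by Theorem
\ref{thstab}, and \eqref{energy} and \eqref{stab} pass to the limit by
lower semicontinuity.
\end{proof}

We also need to pass to the limit in the nonlinear terms. For this we
use a local monotonicity argument of the kind introduced in \cite{BM}.

\begin{lemma}\label{lemgrad}
Let $R$ be a continuous frame, $u=u^R$ and $u^n=u^{R^{(n)}}$. Then for
every $\zeta\in C^\infty_0(D)$
$$
\lim_{n\to\infty}\int_0^T
\big|\langle A(t,u^n(t))-A(t,u(t)),\zeta\rangle\big|\,dt=0.
$$
\end{lemma}

\begin{proof}
By Corollary \ref{corstab}, \eqref{energy} and \eqref{ehrling} we have
$u^n\to u$ in $L^p((0,T)\times\cO)$. By \eqref{shift}, the functions
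$v^n=R^{(n)}u^n$ converge to $v=Ru$ in the same space.

Take a closed cylinder contained in the open set
$\{(t,y):0<t<T,\ X_t(y)\in D\}$, and a smooth function $0\leq\chi\leq1$
supported in its interior. For large $n$ the cylinder lies in the moving
domain of $v^n$. Thus $v^n$ has no jumps there by \eqref{jumpv}, and it
satisfies \eqref{eqv}, whose terms we denote by $F^n$ and $g^n$. Set
$z=v^n-v^l$. Testing with $\chi z$ gives
$$
\iint\chi(F^n-F^l)\cdot\nabla z
=\iint\Big(\tfrac12z^2\partial_t\chi-z(F^n-F^l)\cdot\nabla\chi
+\chi z(g^n-g^l)\Big).
$$
The right-hand side tends to zero as $n,l\to\infty$, by \eqref{p1} and
\eqref{energy}. So do the integrals of the last two terms in \eqref{p2},
by H\"older's inequality and because the distance between $R^{(n)}$ and
$R^{(l)}$ tends to zero. Hence $\iint\chi|\nabla z|^p\to0$, and
$\chi v^n\to\chi v$ in $L^p(0,T;W^{1,p})$.

The operators $(R^{(n)}_t)^{-1}$ are uniformly bounded in $W^{1,p}$, and
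they converge strongly to $R_t^{-1}$. Thus
$(R^{(n)})^{-1}(\chi v^n)\to R^{-1}(\chi v)$ in $L^p(0,T;W^{1,p})$. In a
neighborhood of any given point of $(0,T)\times D$ these functions are
equal to $u^n$ and $u$, for a suitable $\chi$ and large $n$. Therefore
$\nabla u^n\to\nabla u$ in measure on $(0,T)\times D$. Since
$a(t,x,\nabla u^n)$ and $f(t,x,u^n,\nabla u^n)$ are bounded in
$L^{p/(p-1)}$, they converge in $L^1$ to the corresponding functions of
$u$.
\end{proof}

\section{Splitting-up approximations}\label{secSplit}

\subsection{Description of the scheme}

Let $R=R(\bW)$, and set $\mathcal T_{s,t}=R_t^{-1}R_s$ and
$X_{s,t}=X_t\circ X_s^{-1}$. From \eqref{flow} and Liouville's formula
we get
$$
\mathcal T_{s,t}^*\zeta=\exp\Big(\int_s^t(c_k-\dv b_k)(X_{s,r})
\circ dW^k(r)\Big)\,\zeta\circ X_{s,t}.
$$
It\^o's formula and the stochastic Fubini theorem show that for every
$\mathcal F_s$-measurable $H$-valued $z$ and every $\zeta\in C_0^\infty(D)$
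\begin{equation}\label{transport}
(\mathcal T_{s,t}z,\zeta)=(z,\zeta)
+\int_s^t(\mathcal T_{s,r}z,M_k^*\zeta)\,dW^k(r)
+\frac12\int_s^t(\mathcal T_{s,r}z,M_k^*M_k^*\zeta)\,dr.
\end{equation}
In fact $\mathcal T_{s,t}$ is the solution operator of the equation
$dz=M_kz\circ dW^k$ in $\RR^d$ (see \cite{Ku}). The splitting-up
approximation $u^n$ is defined by $u^n(0)=u_0$ and
\begin{equation}\label{split}
\partial_tu^n=A(t,u^n)\ \text{ on }[t_i,t_{i+1}),\qquad
u^n(t_{i+1})={\bf 1}_D\,\mathcal T_{t_i,t_{i+1}}u^n(t_{i+1}-).
\end{equation}
Thus $u^n=u^{R^{(n)}}$, and $u^n$ converges to $u^R$ by Corollary
\ref{corstab}. We now identify the limit.

\begin{proposition}\label{propid}
The process $u^{R(\bW)}$ is the solution of \eqref{eq}. If $w$ is a
Lipschitz path, then $u^{R(w)}$ is the solution driven by $w$.
\end{proposition}

\begin{proof}
Set $u=u^{R(\bW)}$. This process is adapted, because $u^n$ is
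$\mathcal F_{t_i}$-measurable on $[t_i,t_{i+1})$, and its trajectories
satisfy \eqref{energy} with a finite random constant. Define the adapted
process
$$
\hat u^n(r)=\mathcal T_{t_i,r}u^n(t_{i+1}-),\qquad r\in[t_i,t_{i+1}).
$$
By \eqref{transport} and \eqref{split}, for $\zeta\in C_0^\infty(D)$ and
$j\leq n$,
\begin{equation}\label{id1}
\begin{split}
(u^n(t_j),\zeta)=(u_0,\zeta)&+\int_0^{t_j}\langle A(r,u^n),\zeta\rangle\,dr
+\int_0^{t_j}(\hat u^n,M_k^*\zeta)\,dW^k(r)\\
&+\frac12\int_0^{t_j}(\hat u^n,M_k^*M_k^*\zeta)\,dr.
\end{split}
\end{equation}

Let $\varphi\in C^\infty_0(D)$. By \eqref{energy}, \eqref{frameest} and
H\"older's inequality,
\begin{align*}
|(u^n(t_{i+1}-)-u^n(r),\varphi)|&\leq C\tau^{1/p},
&&r\in[t_i,t_{i+1}),\\
|(u^n(t_{i+1}-),\mathcal T^*_{t_i,r}\varphi-\varphi)|&\leq C\tau^\alpha,
&&r\in[t_i,t_{i+1}],
\end{align*}
with a finite random constant $C$ independent of $n$ and $i$. These
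bounds have two consequences. First, the jumps of $(u^n,\varphi)$ tend
to zero uniformly, so $u$ is weakly continuous. Second,
$(\hat u^n(r),\varphi)\to(u(r),\varphi)$ almost surely, uniformly in
$r$. In particular, the stochastic integrals in \eqref{id1} converge in
probability, uniformly in the upper limit. Taking
$t_j=\lfloor t\rfloor_n$ and using Lemma \ref{lemgrad}, we obtain
\eqref{weak}. By Theorem \ref{thKR}, $u$ is the solution.

For a Lipschitz path $w$ the identity \eqref{transport} holds with $w$
in place of $W$ and without the last integral, and the proof is the
same.
\end{proof}

\subsection{Rate of convergence of the scheme}

To shorten the statements, we denote the norm in \eqref{stab} by
$$
\|z\|=\sup_{t\leq T}|z(t)|_{L^1(D)}
+{\bf 1}_{\{p=2\}}|z|_{L^2((0,T)\times D)}.
$$

\begin{Th}\label{thsplit}
Let Assumption \ref{assA} hold, let $u$ be the solution of \eqref{eq},
and let $u^n$ be given by \eqref{split}. Then there is a finite random
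variable $\Xi$ such that almost surely
$$
\|u-u^n\|\leq\Xi\sqrt{\ln n/n}\quad\text{for all }n\geq2.
$$
\end{Th}

\begin{proof}
By \eqref{frameest}, for almost every $\omega$ the frames $R=R(\bW)$ and
$R'=R^{(n)}$ satisfy the conditions of Theorem \ref{thstab} with $N$ and
$h$ independent of $n$. It remains to apply Corollary \ref{corstab},
Proposition \ref{propid} and Lemma \ref{lemflow}.
\end{proof}

\section{Wong--Zakai approximations}\label{secWZ}

\subsection{Dependence on the driving path}

For a Lipschitz path $w$ let $u^w$ denote the solution driven by $w$, in
the sense of Definition \ref{defsol}. The Wong--Zakai approximation is
$u_n=u^{W_n}$.

\begin{Th}\label{through}
Let Assumption \ref{assA} hold, and let $\alpha\in(1/3,1/2)$. The map
$w\mapsto u^w$ has a unique continuous extension $\bw\mapsto u^{\bw}$ to
the geometric $\alpha$-H\"older rough paths, with values in
$C([0,T];L^1(D))$. On every bounded set of such paths there is a
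constant $C$ such that
\begin{equation}\label{lip}
\|u^{\bw}-u^{\bw'}\|\leq C\varrho_\alpha(\bw,\bw').
\end{equation}
Moreover, $u^{\bW}$ is the solution of \eqref{eq}.
\end{Th}

\begin{proof}
Set $u^{\bw}=u^{R(\bw)}$. By Proposition \ref{propid} this extends $u^w$,
and it gives the solution of \eqref{eq} for $\bw=\bW$. By
\eqref{frameest}, on a bounded set of paths the frames $R(\bw)$ satisfy
the conditions of Theorem \ref{thstab} with common $N$ and $h$. Thus
\eqref{lip} follows from Corollary \ref{corstab} and the last estimate
in \eqref{frameest}. Since Lipschitz paths are dense, \eqref{lip} also
shows that $u^{\bw}$ is continuous in time and that the extension is
unique.
\end{proof}

\subsection{Rate of convergence of the approximations}

\begin{Th}\label{thWZ}
Let Assumption \ref{assA} hold, and let $u$ be the solution of
\eqref{eq}. Then there is a finite random variable $\Xi$ such that
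almost surely
$$
\|u-u_n\|\leq\Xi\sqrt{\ln n/n}\quad\text{for all }n\geq2.
$$
\end{Th}

\begin{proof}
By {\bf (F3)}, for almost every $\omega$ the paths $\bW$ and $W_n$,
$n\geq2$, form a bounded set. Hence Corollary \ref{corstab} applies to
$R(\bW)$ and $R(W_n)$ with $N$ and $h$ independent of $n$. We conclude
by Proposition \ref{propid} and Lemma \ref{lemflow}.
\end{proof}

The next theorem shows that neither the exponent nor the logarithm can
be improved.

\begin{Th}\label{thlower}
Let Assumption \ref{assA} hold, and assume that $M_ku_0\neq0$ for some
$k$. Then almost surely
$$
\liminf_{n\to\infty}\sqrt{n/\ln n}\,\sup_{t\leq T}|u(t)-u_n(t)|_{L^1}>0.
$$
\end{Th}

\begin{proof}
For $\zeta\in C_0^\infty(D)$ let $y(t)$ and $y_n(t)$ be the vectors with
components $(u(t),M_k^*\zeta)$ and $(u_n(t),M_k^*\zeta)$. We fix $\zeta$
such that $y(0)\neq0$. For a function $\phi$ on $[0,T]$ and $i<n$ set
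\begin{gather*}
\Delta_i\phi=\phi(t_i+\tau/2)-\tfrac12\phi(t_i)-\tfrac12\phi(t_{i+1}),\\
m_i=\int_{t_i}^{t_{i+1}}\big(|\langle A(t,u),\zeta\rangle|
+|\langle A(t,u_n),\zeta\rangle|\big)\,dt.
\end{gather*}
In this proof the constants are random, finite and independent of $n$
and $i$. The bound \eqref{energy} holds for $u$ and for all $u_n$. In
particular $\sum_im_i\leq C$. First we show that almost surely,
uniformly in $i$,
\begin{equation}\label{low1}
\big|\Delta_i(u-u_n,\zeta)-y(t_i)\cdot\Delta_iW\big|
\leq m_i+o(\sqrt\tau).
\end{equation}

The equation for $u_n$, tested with $M_k^*\zeta$, shows that $y_n$
oscillates on $[t_i,t_{i+1}]$ by at most $C(\tau^{1/p}+\varepsilon_n)$.
Since $\Delta_iW_n=0$, it follows that
$$
\Big|\Delta_i\int_0^\cdot y_n\cdot dW_n\Big|
\leq C(\tau^{1/p}+\varepsilon_n)\varepsilon_n=o(\sqrt\tau).
$$
The last integral in \eqref{weak} contributes $O(\tau)$. By
\eqref{weak} with $M_k^*\zeta$ in place of $\zeta$, the process $y$ is
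H\"older continuous of every order less than $1/p$. Let
$\vartheta=1/(p+1)$, and stop $y$ when its $\vartheta$-H\"older seminorm
reaches an arbitrary fixed level. For the stopped process the
Burkholder--Davis--Gundy inequality shows that the norm of
$$
\sup_{t_i\leq t\leq t_{i+1}}\Big|\int_{t_i}^t(y(r)-y(t_i))\cdot dW(r)\Big|
$$
in every $L^q(\Omega)$ is $O(\tau^{1/2+\vartheta})$. By the
Borel--Cantelli lemma these suprema are almost surely $o(\sqrt\tau)$,
uniformly in $i$. This proves \eqref{low1}.

The vectors $\Delta_iW$ are independent, centered and Gaussian, with
covariance matrix $\tau/4$ times the identity. Hence for large $n$ each
of the independent events
\begin{equation}\label{low2}
y(0)\cdot\Delta_iW\geq|y(0)|\,\varepsilon_n/4
\end{equation}
has probability at least $n^{-1/7}$. By Chernoff's bound and the
Borel--Cantelli lemma, almost surely, for every rational $t_*\in(0,T)$
and all large $n$, \eqref{low2} holds for at least $n^{3/4}$ indices $i$
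with $t_i\leq t_*$. On the other hand, at most $C\sqrt n$ indices
satisfy $m_i>\sqrt\tau$.

By L\'evy's modulus of continuity, $\max_i|\Delta_iW|\leq C_1\varepsilon_n$.
Choose a rational $t_*$ such that $|y(t)-y(0)|\leq|y(0)|/(8C_1)$ for
$t\leq t_*$. For every large $n$ there is an index $i$ with
$t_i\leq t_*$ and $m_i\leq\sqrt\tau$ for which \eqref{low2} holds. For
this index \eqref{low1} gives
$$
2|\zeta|_{C^0}\sup_{t\leq T}|u(t)-u_n(t)|_{L^1}
\geq\Delta_i(u-u_n,\zeta)\geq|y(0)|\,\varepsilon_n/8-2\sqrt\tau.
$$
Since $\varepsilon_n/\sqrt\tau\to\infty$, the theorem follows.
\end{proof}

\begin{rk}\label{rklinear}
If $a$ and $f$ are linear in $(r,\xi)$, then Theorems \ref{thsplit},
\ref{through}, \ref{thWZ} and \ref{thlower} hold for every
$u_0\in H^1_0(D)$. Indeed, the solutions and their approximations are
then linear in $u_0$, so the upper bounds and \eqref{energy} follow by
considering $u_0^+$ and $u_0^-$ separately. The proof of Theorem
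\ref{thlower} does not use the sign of the solution.
\end{rk}

\section{Examples}\label{secEx}

\subsection{Quasilinear equations}

The function $a(\xi)=|\xi|^{p-2}\xi$ satisfies {\bf (A1)} and
{\bf (A2)} with $\kappa=0$. Hence our results apply to the degenerate
equation
$$
du=\dv\big(|\nabla u|^{p-2}\nabla u\big)\,dt+\dv(b_ku)\circ dW^k,
\qquad u|_{\partial D}=0,
$$
for every $p\geq2$, every $0\leq u_0\in H^1_0(D)$ and arbitrary smooth
fields $b_k$. These fields need not commute or be tangent to the
boundary. Divergence free fields give the usual transport noise
$b_k\cdot\nabla u\circ dW^k$. If $\dv(b_ku_0)\neq0$ for some $k$, then
both bounds in \eqref{intro1} hold.

\subsection{Linear equations}

Consider a signal $x$ and an observation $Y$ given by
$$
dx=B(x)\,dt+\sigma(x)\,d\bar W+\sigma_k(x)\,d\hat W^k,\qquad
dY^k=h_k(x)\,dt+d\hat W^k,
$$
where $\bar W$ and $\hat W$ are independent Wiener processes. Assume
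that the coefficients are smooth near $\bar D$, that
$\sigma\sigma^\top$ is positive definite on $\bar D$, and that the
signal is killed when it leaves $D$. Let $\mathcal L$ be its generator.
The corresponding Zakai equation (see \cite{Pa}) is
$$
du=\mathcal L^*u\,dt+M_ku\,dY^k,\qquad M_ku=h_ku-\dv(\sigma_ku),
\qquad u|_{\partial D}=0.
$$
Under an equivalent measure $Y$ is a Wiener process. In Stratonovich
form the drift is $\mathcal L^*-\frac12M_kM_k$, with principal part
$\frac12\dv(\sigma\sigma^\top\nabla u)$. So, after the coefficients are
suitably extended, this is an equation \eqref{eq} with $p=2$. If the
initial density belongs to $H^1_0(D)$, then by Theorem \ref{through} the
unnormalized filter $u(t,x)\,dx$ is a locally Lipschitz function of the
observation rough path in the total variation norm, uniformly in $t$.
The same holds for the normalized filter at time $t$, on the open set of
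paths for which $\int u(t,x)\,dx>0$. Theorems \ref{thsplit} and
\ref{thWZ} estimate the errors of the two schemes in the same norm.

The lower bound in Theorem \ref{thlower} comes from the behavior of $W$
between the grid points. We finish by showing that a transversal noise
prevents an order higher than $1/2$ also at the grid points, and even
for expectations. This is analogous to the loss of weak order for the
Euler scheme of a killed diffusion (see \cite{Go}). Consider
\begin{equation}\label{example}
du=\tfrac12u_{xx}\,dt+u_x\circ dW,\qquad x\in D=(0,1),\qquad
u|_{\partial D}=0.
\end{equation}
Notice that for the same equation on the whole line we would have
$u_n(t_i)=u(t_i)$ for all $i$.

\begin{proposition}
Let $u_0\in H^1_0(0,1)$ be a probability density. Then there is $c>0$
such that the solution of \eqref{example} satisfies, for all large $n$,
$$
E\int_0^1\big(u_n(T,x)-u(T,x)\big)\,dx\geq c\,n^{-1/2}.
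$$
\end{proposition}

\begin{proof}
Let $x_0$ have density $u_0$, let $\bar W$ be a Wiener process with
polygonal interpolation $\bar W_n$, and assume that $x_0$, $\bar W$ and
$W$ are independent. Set
$$
Z^0=x_0+\bar W_n-W_n,\qquad Z^1=Z^0+(\bar W-\bar W_n),\qquad
Z^2=Z^0+\sqrt2\,(\bar W-\bar W_n).
$$
Given $W$, the function $u_n$ is the density of $Z^1=x_0+\bar W-W_n$
killed outside $D$. By \eqref{weak}, $Eu$ solves $\partial_tv=v_{xx}$
with zero boundary values. Since $Z^2-x_0$ has the law of
$\sqrt2\,\bar W$, the function $Eu$ is the density of $Z^2$ killed
outside $D$.

If $Z^2$ stays in $D$ during $[t_i,t_{i+1}]$, then so does its chord
$Z^0$, and so does $Z^1$, which is a convex combination of the two. Thus
the quantity to be estimated is the probability that $Z^1$ stays in $D$
during $[0,T]$ while $Z^2$ does not. This event contains the disjoint
events $\Omega_i$, $n/3\leq i\leq2n/3$, defined by the following
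conditions:

(i) $Z^2$ stays in $D$ during $[0,t_i]$, and
$Z^2(t_i)\in[\sqrt\tau,2\sqrt\tau]$;

(ii) during $[t_i,t_{i+1}]$ the process $Z^1$ stays in $D$ while $Z^2$
leaves $D$, and $Z^2(t_{i+1})\in[\sqrt\tau,2\sqrt\tau]$;

(iii) $Z^2$ stays in $D$ during $[t_{i+1},T]$.

\noindent
For times in $[T/4,T]$ the Dirichlet heat kernel of $(0,1)$ is at least
$cx(1-x)y(1-y)$. Hence (i) has probability at least $c\tau$, and given
(i) and (ii), condition (iii) has probability at least $c\sqrt\tau$.
Given (i), condition (ii) has probability at least $c$, by Brownian
scaling. Indeed, (ii) holds if the end point is in the required interval
and the bridge $\bar W-\bar W_n$ stays within $\sqrt\tau/10$ of the tent
function which vanishes at $t_i$ and $t_{i+1}$ and equals $-0.85\,Z^0$
at the midpoint. Consequently $P(\Omega_i)\geq c\tau^{3/2}$, and we
obtain the proposition by summing over $i$.
\end{proof}

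\end{document}
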